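\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\restrict}{\upharpoonright}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hit}{\operatorname{Hit}}

\begin{document}
\title{Kolmogorov complexity on infinite sets\\ and $K$-triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set is shown to be $K$-trivial iff it can be computed from every infinite
subset of the graph of the prefix-free Kolmogorov complexity $H$, iff it can
be computed from every infinite set of shortest programs. The main step is a
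preservation theorem: every Martin-L\"of random sequence stays random
relative to some infinite subset of the graph of $H$. In particular, there
is such a subset which is low for $\Omega$ and low$_2$, and so does not
compute the halting problem. Its domain can be chosen to consist of strings
of maximal complexity. This answers a question of Kjos-Hanssen, Merkle and
Stephan and a question of Calude. The preservation theorem also yields a short
proof, without decanters or golden runs, of Nies's theorem that $K$-trivial
sets are low for Martin-L\"of randomness.
\end{abstract}

\section{Introduction}

\noindent
The prefix-free Kolmogorov complexity $H$ fails to be recursive in two
senses. First, the whole function computes the halting problem $\emptyset'$,
and so does every oracle which narrows each value down to a list of bounded
length \cite{Beigel}. Second, by the Berry paradox, no algorithm produces even
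infinitely many values of $H$. This paper determines how much information
lies behind the second failure: which sets can be computed from infinitely
many values of $H$, no matter which values are supplied? Throughout,
``random'' means Martin-L\"of random.

\begin{definition}
A \emph{sample} is a set of the form $\{\langle n,H(n)\rangle: n\in S\}$ with
$S$ infinite; $S$ is its \emph{domain}. A set $A$ is \emph{$K$-trivial} if
there is a constant $b$ with $H(A\restrict n)\le H(n)+b$ for all $n$. It is
\emph{low for randomness} if every random sequence is random relative to $A$,
and \emph{low for $\Omega$} if Chaitin's halting probability $\Omega$ is
random relative to $A$.
\end{definition}

\noindent
Kjos-Hanssen, Merkle and Stephan \cite[Theorem 4.3]{KMS} proved that an oracle
which finds a string of maximal $H$-complexity at every length computes
$\emptyset'$. They recorded Calude's question whether infinitely many such
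strings suffice, and they asked whether there is a sample which does not
compute $\emptyset'$ \cite[Remark 4.4]{KMS}. Later results on the second
question pointed towards completeness. Bienvenu, Downey, Merkle and Nies
\cite{BDMN} showed that the set of all points where a recursive upper bound
on $H$ is tight up to a given constant computes $\emptyset'$ whenever it is
infinite. Downey, Liu, Ng and Turetsky \cite{DLNT} extended this to every
infinite $\Delta^0_2$ set of such points or of shortest programs.

The answer lies strictly between the two expected extremes.
Theorem~\ref{th:char} states that
\begin{center}
\emph{a set is computable from every sample iff it is $K$-trivial.}
\end{center}
So there are nonrecursive r.e.\ sets which every sample computes, but the
halting problem is not one of them. Moreover, the ideal of $K$-trivial sets
has an exact pair of samples (Theorem~\ref{th:pair}).

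One direction is an adaptation of a counting argument of Chaitin. The other
comes from Theorem~\ref{th:preserve}, which provides for each random $R$ a
sample relative to which $R$ is still random. Put together, the two
directions show that every $K$-trivial set is low for randomness. This is a
central theorem of Nies \cite{Nies}, who proved it by the golden run method.
A second proof \cite{Covering} passes through the solution of the covering
problem. The proof obtained here needs only two classical lemmas and one
construction, which has no priorities and no nested procedures.

The last two sections apply the preservation theorem to strings of maximal
complexity, where it answers Calude's question negatively, and to arbitrary
Solovay functions.

\section{Samples}

\noindent
Strings are identified with natural numbers in length-lexicographic order.
The universal prefix-free machine defining $H$ is arbitrary, and $H_s$ is the
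usual recursive approximation to $H$ from above. Let $M(n)$ be the maximum of
$H(x)$ over $x\in\{0,1\}^n$. For a set $W$ of strings, $[W]$ is the class of
sequences with a prefix in $W$. The letter $\mu$ denotes Lebesgue measure,
both on $\{0,1\}^\omega$ and on $\mathbb R$. The \emph{weight} of a string
$\sigma$ is $2^{-|\sigma|}$.

Besides the Kraft--Chaitin theorem and the basis theorems of Jockusch and
Soare \cite{JS}, the following facts are used. All of them can be found in
\cite{DH}.
\begin{itemize}
\item[(F1)] (Chaitin's counting theorem.) There is a constant $c_0$ such that,
for all $n$ and $b$, one has $|M(n)-n-H(n)|\le c_0$ and at most $2^{b+c_0}$
strings $x\in\{0,1\}^n$ satisfy $H(x)\le H(n)+b$.
\item[(F2)] (Ku\v{c}era \cite{Kucera}.) A $\Pi^0_1$ class of positive measure
contains a tail of every random sequence. Note that passing to a tail
does not affect randomness relative to any oracle.
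\item[(F3)] (\cite{DHMN,RS}.) If $R$ is random relative to $X$, then every
nonempty recursively bounded $\Pi^0_1(X)$ class has a member $Y$ such that $R$
is random relative to $X\oplus Y$.
\item[(F4)] (Nies \cite{Nies}; see also \cite{HNS}.) Every set which is low
for randomness is $K$-trivial.
\item[(F5)] (Nies, Stephan and Terwijn \cite{NST}.) If $X$ is low for
$\Omega$, then $X'\le_T X\oplus\emptyset'$.
\end{itemize}
The following standard observation turns bounded enumerations into exact
knowledge at infinitely many places.

\begin{lemma}\label{le:bounded}
Let $S$ be infinite and r.e.\ in $X$, and let the sets $T_n$, $n\in S$, be
uniformly r.e.\ in $X$ and of bounded size. Then there is an infinite set
$S_0\subseteq S$, recursive in $X$, such that $X$ computes a canonical index
of $T_n$ from $n\in S_0$.
\end{lemma}

\begin{proof}
Let $k$ be the largest number such that $|T_n|=k$ for infinitely many
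$n\in S$. Discard the finitely many $n$ with $|T_n|>k$. The remaining $n$ for
which $k$ elements appear in $T_n$ form an infinite $X$-r.e.\ set. Let $S_0$
be an infinite $X$-recursive subset of it. For $n\in S_0$, the enumeration of
$T_n$ is complete as soon as $k$ elements have appeared.
\end{proof}

\begin{pro}\label{pr:equiv}
For any oracle $X$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(1)] $X$ computes a sample.
\item[\rm(2)] $X$ computes an infinite set of shortest programs.
\item[\rm(3)] $X$ computes an infinite subset $B$ of a prefix-free r.e.\ set
such that, for some constant $c$, $H(\sigma)\ge|\sigma|-c$ for all
$\sigma\in B$.
\item[\rm(4)] There are an infinite $X$-recursive set $S$ and uniformly
$X$-r.e.\ sets $L_n$ of bounded size with $H(n)\in L_n$ for all $n\in S$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) implies (2): Given $n$ and $H(n)$, search for a program for $n$ of length
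$H(n)$. Thus $X$ enumerates an infinite set of shortest programs, and it
computes an infinite subset of this set.

(2) implies (3): The domain of the universal machine is prefix-free and r.e.
If $p$ is a shortest program for $n$, then $|p|=H(n)\le H(p)+O(1)$.

(3) implies (4): On a prefix-free r.e.\ set one has
$H(\sigma)\le|\sigma|+O(1)$. So $H(\sigma)$ is within a constant of $|\sigma|$
for $\sigma\in B$.

(4) implies (1): Apply Lemma~\ref{le:bounded} to the sets
$T_n=\{k\in L_n: H(n)\le k\}$, and note that $H(n)=\min T_n$.
\end{proof}

\noindent
By condition (4), the class of oracles which compute a sample does not depend
on the universal machine. The next result is Chaitin's proof that $K$-trivial
sets are $\Delta^0_2$ (see \cite{DH}), run on infinitely many lengths only.
Arguments of this kind also appear in \cite{BDMN}.

\begin{theorem}\label{th:easy}
Every sample computes every $K$-trivial set.
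\end{theorem}

\begin{proof}
Let $X$ be a sample with domain $S$ and let $A$ be $K$-trivial with constant
$b$. For $n\in S$, the sets
\[
 T_n=\{x\in\{0,1\}^n: H(x)\le H(n)+b\}
\]
are uniformly r.e.\ in $X$. By (F1) they have at most $2^{b+c_0}$ elements.
Take $S_0$ from Lemma~\ref{le:bounded}. The sequences $Y$ with
$Y\restrict n\in T_n$ for all $n\in S_0$ form a $\Pi^0_1(X)$ class which
contains $A$. As $S_0$ is infinite, this class has at most $2^{b+c_0}$ members.
Hence $A$ is isolated in it, and $A\le_T X$.
\end{proof}

\section{Samples which preserve randomness}

\noindent
Lowness for randomness can be expressed by covering a relativized test with
an unrelativized $\Sigma^0_1$ class of measure less than $1$; see
Kjos-Hanssen \cite{KH}. The construction below builds such a cover $[W]$, not
for one oracle, but for the intersection of the tests of a family of oracles.

These oracles are subsets of $W$ itself. So each string $\rho$ put into $W$
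does two jobs: its cylinder becomes part of the cover, and $\rho$ becomes a
possible member of the oracles. A string is put in when all currently
plausible oracles have covered its cylinder. To be plausible, an oracle must
contain recent strings at every scale of weight. This forces limits of
plausible oracles to be infinite. On the other hand, the set of all
incompressible strings in $W$ is plausible most of the time, and this bounds
the measure of $[W]$. The idea of getting an infinite limit from finite sets
which carry a large share of the weight was suggested by Pt\'ak's lemma
\cite{Ptak}.

\begin{theorem}\label{th:main}
There is an infinite recursive prefix-free set $W$ with $\mu([W])\le 1/2$
which has the following property. For every $R\notin[W]$ there is an infinite
subset $B$ of
\[
 E=\{\sigma\in W: H(\sigma)\ge|\sigma|-4\}
\]
such that $R$ is random relative to $B$.
\end{theorem}

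\begin{proof}
Oracles are taken to be sets of strings. Fix a component $\cU^X$ of a
universal oracle test. Thus $\cU^X$ is $\Sigma^0_1(X)$ uniformly in $X$, it
has measure at most $1/4$ for every $X$, and it contains all sequences which
are not random relative to $X$. To define $\cU^X_s$, run the enumeration of
$\cU^X$ for $s$ steps, stopping early at any query about a string of length
at least $s$, and take the union of the enumerated cylinders $[\tau]$ with
$|\tau|\le s$. The classes $\cU^X_s$ increase to $\cU^X$, and $\cU^X_s$ depends
only on the strings of length less than $s$ in $X$.

A \emph{dyadic interval} is an interval $[m2^{-j},(m+1)2^{-j})$ with $m$ and
$j$ integers. For $a\ge0$ and $j\ge4$, let
\[
 D_j(a)=\big[(m-1)2^{-j},\,m2^{-j}\big),\qquad m=\lfloor 2^ja\rfloor .
\]
This is the left neighbour of the dyadic interval of length $2^{-j}$ which
contains $a$. Note that
\begin{equation}\label{eq:window}
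 D_j(a)\subseteq[-1/16,\,a)\quad\text{and}\quad
 D_j(a)\subseteq(a-2^{1-j},\,a).
\end{equation}

\medskip\noindent
\emph{The construction.}
Start with $W$ empty. Each string $\sigma$ which enters $W$ receives an
interval $I_\sigma$ of length $2^{-|\sigma|}$. These intervals are laid side
by side, starting at $0$. So at each moment they partition $[0,a)$, where $a$
is the total weight of the strings currently in $W$.

At a given moment of stage $s$, call a subset $F$ of the current $W$
\emph{admissible} if
\begin{itemize}
\item[(a)] $H_s(\sigma)\ge|\sigma|-4$ for all $\sigma\in F$, and
\item[(b)] for each $j$ with $4\le j\le s$, there is a $\sigma\in F$ such that
$I_\sigma$ meets $D_j(a)$.
\end{itemize}
Stage $s$, for $s=4,5,\ldots$, consists of the following loop. Look for a
string $\rho$ of length $s$ such that no prefix of $\rho$, including $\rho$
itself, is in $W$, and
\[
 [\rho]\subseteq\cU^F_s\quad\text{for every admissible }F.
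\]
The last condition holds vacuously if no set is admissible. If there is no
such $\rho$, end the stage. Otherwise put the least one into $W$, let
$I_\rho=[a,a+2^{-s})$, update $a$ and the admissible sets, and repeat.

Every stage is finite and effective, and strings of length $s$ enter $W$ only
at stage $s$. Hence $W$ is recursive and prefix-free. During stage $s$ the
number $a$ is a multiple of $2^{-s}$, so every $I_\rho$ is a dyadic interval.

\medskip\noindent
\emph{The measure of $[W]$ is at most $1/2$.}
Let
\[
 N=[-1/16,0)\ \cup\bigcup_{\sigma\in W-E}I_\sigma .
\]
Every $\sigma\in W-E$ has weight less than $2^{-H(\sigma)-4}$. So
$\mu(N)\le 1/16+1/16=1/8$.

Consider the moment of stage $s$ just before a string $\rho$ enters $W$. Let
$F$ be the intersection of $E$ with the current $W$. Then $F$ satisfies (a),
because $H_s\ge H$. There are two cases.
\begin{itemize}
\item $F$ satisfies (b). Then $F$ is admissible, so $[\rho]\subseteq\cU^F_s$.
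The sets $F$ and $E$ contain the same strings of length less than $s$, so
$[\rho]\subseteq\cU^E$. As $W$ is prefix-free, the strings $\rho$ which fall
under this case have total weight at most $\mu(\cU^E)\le1/4$.

\item For some $j$ with $4\le j\le s$, the interval $D=D_j(a)$ meets no
$I_\sigma$ with $\sigma\in F$. Then $D\subseteq N$, by \eqref{eq:window} and
since the current intervals partition $[0,a)$. The interval $I_\rho$ is dyadic,
contains $a$ and has length at most $2^{-j}$. So it lies in the right
neighbour $D+2^{-j}$ of $D$. Let $D^*$ be the maximal dyadic interval with
$D\subseteq D^*\subseteq N$. Then
\[
 I_\rho\subseteq D^*\cup\big(D^*+\mu(D^*)\big).
\]
The maximal dyadic subintervals of $N$ are pairwise disjoint, and so are the
intervals $I_\rho$. Hence the strings $\rho$ which fall under this case have
total weight at most $2\mu(N)\le1/4$.
\end{itemize}
Adding the two bounds gives $\mu([W])\le1/2$.

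\medskip\noindent
\emph{The set $B$.}
Let $R\notin[W]$. When stage $s$ ends, the string $R\restrict s$ has no prefix
in $W$ and yet is not chosen. So at that moment there is an admissible set
$F_s$ with $[R\restrict s]\not\subseteq\cU^{F_s}_s$. Since $\cU^{F_s}_s$ is
generated by strings of length at most $s$, it follows that
$R\notin\cU^{F_s}_s$.

By compactness, the sequence $F_4,F_5,\ldots$ has a cluster point $B$. That is,
for every $t$ there are infinitely many $s$ such that $F_s$ and $B$ agree on
all strings of length less than $t$. Each $\sigma\in B$ belongs to infinitely
many $F_s$, so $B\subseteq E$ by (a). If $R$ were in $\cU^B_t$ for some $t$,
then for a suitable $s\ge t$ one would have
$R\in\cU^{F_s}_t\subseteq\cU^{F_s}_s$, which is false. Thus $R\notin\cU^B$, and
$R$ is random relative to $B$.

\medskip\noindent
\emph{The sets $W$ and $B$ are infinite.}
If $W$ were finite, then $[W]$ would be a clopen class of measure at most
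$1/2$, and some recursive $R$ would lie outside it. The previous step shows
that this $R$ is random, which is absurd. So $W$ is infinite.

Let $a_s$ be the value of $a$ at the end of stage $s$, and let
$\alpha=\lim_s a_s$. Fix $j\ge4$. The integers $\lfloor2^ja_s\rfloor$ are
nondecreasing and bounded, so $D_j(a_s)$ is equal to a fixed interval $D_j$ for
all large $s$. This interval lies to the left of some $a_s$, so the set
\[
 G_j=\{\sigma\in W: I_\sigma\cap D_j\neq\emptyset\}
\]
is finite. By (b), almost all $F_s$ meet $G_j$. Therefore $B$ meets $G_j$.

By \eqref{eq:window}, every point of $D_j$ is at least $\alpha-2^{1-j}$. As $W$
is infinite, the right endpoint of each $I_\sigma$ is less than $\alpha$.
So each $\sigma$ belongs to only finitely many $G_j$. Since $B$ meets all of
them, $B$ is infinite.
\end{proof}

\begin{theorem}\label{th:preserve}
For every random $R$ there is a sample $X$ such that $R$ is random relative to
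$X$. One can choose $X$ such that
$(X\oplus R\oplus\emptyset')'\le_T(R\oplus\emptyset')'$.
\end{theorem}

\begin{proof}
By (F2), some tail $R_0$ of $R$ lies outside $[W]$. Theorem~\ref{th:main}
gives an infinite $B\subseteq E$ relative to which $R_0$, and hence $R$, is
random. By Proposition~\ref{pr:equiv}, $B$ computes a sample $X$. This proves
the first statement.

For the second, note that $\emptyset'$ computes $E$ and canonical indices of
the sets $G_j$. So
\[
 \{B\subseteq E: R_0\notin\cU^B\text{ and }B\cap G_j\ne\emptyset
 \text{ for all }j\ge4\}
\]
is a $\Pi^0_1(R\oplus\emptyset')$ class. The proof of Theorem~\ref{th:main}
shows that it is nonempty and that all its members are infinite. Choose $B$ in
it by the low basis theorem relative to $R\oplus\emptyset'$.
\end{proof}

\noindent
The case $R=\Omega$ answers the question of Kjos-Hanssen, Merkle and Stephan.

\begin{cor}\label{co:omega}
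There is a sample $X$ which is low for $\Omega$ and satisfies
$X''\le_T\emptyset''$. In particular, $\emptyset'\not\le_T X$.
\end{cor}

\begin{proof}
Take $X$ from Theorem~\ref{th:preserve} with $R=\Omega$. Since
$\Omega\le_T\emptyset'$, the set $X$ does not compute $\emptyset'$, and (F5)
gives $X''\le_T(X\oplus\emptyset')'\le_T\emptyset''$.
\end{proof}

\begin{remark}\rm
Here low$_2$ cannot be improved to low. A $\Delta^0_2$ sample computes an
infinite $\Delta^0_2$ set of shortest programs, and such a set computes
$\emptyset'$ by \cite[Section 3]{DLNT}.
\end{remark}

\section{Characterizing the $K$-trivial sets}

\noindent
The lower bound of Section 2 and the upper bound of Section 3 match exactly.

\begin{theorem}\label{th:char}
The following statements are equivalent for any set $A$.
\begin{enumerate}
\item[\rm(1)] $A$ is $K$-trivial.
\item[\rm(2)] Every infinite set of shortest programs computes $A$.
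\item[\rm(3)] Every sample computes $A$.
\item[\rm(4)] $A$ is low for randomness.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2): An infinite set of shortest programs computes a sample by
Proposition~\ref{pr:equiv}, and the sample computes $A$ by
Theorem~\ref{th:easy}.

(2) implies (3): By Proposition~\ref{pr:equiv}, every sample computes an
infinite set of shortest programs.

(3) implies (4): Let $R$ be random. By Theorem~\ref{th:preserve}, $R$ is random
relative to some sample $X$. As $A\le_T X$, the sequence $R$ is random
relative to $A$.

(4) implies (1): This is (F4).
\end{proof}

\begin{remark}\rm
The equivalence of (1) and (4) is due to Nies \cite{Nies}; conditions (2) and
(3) are the new ones. The difficult half of Nies's theorem is that (1) implies
(4). The proof of this implication given above uses (F1) and (F2), but none of
(F3)--(F5) and no earlier result about $K$-trivial sets. Condition (3) also
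makes it evident that the $K$-trivial sets are closed under join and closed
downward under Turing reducibility.
\end{remark}

\noindent
Countably many cones can be avoided at once. As a result, two samples are
enough to single out the $K$-trivial sets.

\begin{theorem}\label{th:pair}
If none of the sets $A_0,A_1,\ldots$ is $K$-trivial, then there is a sample
which computes none of them. Hence for every sample $X$ there is a sample $Y$
such that, for all $A$,
\[
 A\text{ is $K$-trivial}\iff A\le_T X\text{ and }A\le_T Y .
\]
\end{theorem}

\begin{proof}
Let $\cP$ be a nonempty $\Pi^0_1$ class of random sequences. By (F4), for each
$i$ there is a random $R_i$ which is not random relative to $A_i$. Suppose
that $[\sigma]$ meets $\cP$. Then $\cP\cap[\sigma]$ has positive measure,
since a null $\Pi^0_1$ class has no random member. By (F2) it contains a tail
of $R_i$. So the members of $\cP$ which are not random relative to $A_i$ form
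a dense $G_\delta$ subset of $\cP$.

By the Baire category theorem, some $R\in\cP$ is not random relative to any
$A_i$. A sample relative to which $R$ is random computes no $A_i$, and such a
sample exists by Theorem~\ref{th:preserve}.

For the second statement, let the $A_i$ list the sets which are recursive in
$X$ and not $K$-trivial, and use Theorem~\ref{th:easy}.
\end{proof}

\begin{remark}\rm
Ku\v{c}era and Slaman \cite{KS2} found a low upper bound for the $K$-trivial
sets, and Day and Miller found an exact pair of random sets for them (see
\cite{Covering}). Theorems \ref{th:easy} and \ref{th:preserve} show that an
upper bound can be chosen to preserve the randomness of any given sequence.
In particular, some set which is low for $\Omega$ computes all $K$-trivial
sets.
\end{remark}

\begin{remark}\rm
For the plain complexity $C$, the corresponding class consists of the
recursive sets only. By \cite[Theorem 4.1]{KMS}, every PA-complete oracle
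computes, for each $n$, a string $x$ of length $n$ with $C(x)\ge n$. It then
knows $C(x)$ up to a constant, so by Lemma~\ref{le:bounded} it computes
infinitely many exact values of $C$. A PA-complete oracle can be chosen to
avoid any given nonrecursive set \cite{JS}.
\end{remark}

\section{Strings of maximal complexity}

\noindent
Call a string $x$ \emph{maximal} if $H(x)=M(|x|)$. Calude asked whether every
infinite set of maximal strings computes $\emptyset'$. The next theorem shows
that the answer is negative for every universal machine, even when the strings
are given together with their complexities.

\begin{theorem}\label{th:maximal}
For every random $R$ there is a sample $Z$ such that the domain of $Z$
consists of maximal strings and $R$ is random relative to $Z$. For $R=\Omega$
one can also achieve $Z''\le_T\emptyset''$.
\end{theorem}

\begin{proof}
Take $X$ from Theorem~\ref{th:preserve} and let $S$ be its domain. For
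$n\in S$, the sets
\[
 T_n=\{k\le n+H(n)+c_0: M(n)\le k\}
\]
are uniformly r.e.\ in $X$. By (F1) they have at most $2c_0+1$ elements, and
$M(n)=\min T_n$. By Lemma~\ref{le:bounded}, $X$ computes $M$ on an infinite
$X$-recursive set $S_0$.

Let $\cP$ be the class of all functions $F$ on $S_0$ such that
$F(n)\in\{0,1\}^n$ and $H(F(n))\ge M(n)$ for all $n\in S_0$. This is a
nonempty recursively bounded $\Pi^0_1(X)$ class. By (F3), there is an
$F\in\cP$ such that $R$ is random relative to $X\oplus F$. The sample
\[
 Z=\{\langle F(n),M(n)\rangle:n\in S_0\}
\]
is recursive in $X\oplus F$, so it is as required.

Now let $R=\Omega$. For some $k$, the class of all $F\in\cP$ such that
$\Omega$ avoids the $k$th component of the universal test relative to
$X\oplus F$ is nonempty. It is a $\Pi^0_1(X\oplus\emptyset')$ class, so it has
a member $F$ which is low relative to $X\oplus\emptyset'$. By (F5),
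\[
 (X\oplus F)''\le_T(X\oplus F\oplus\emptyset')'
 \le_T(X\oplus\emptyset')'\le_T\emptyset''.\qedhere
\]
\end{proof}

\begin{cor}
There is an infinite set of maximal strings which is low for $\Omega$ and
low$_2$, and so does not compute $\emptyset'$. Furthermore, a set is
$K$-trivial iff it is computable from every sample whose domain consists of
maximal strings.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{th:maximal} with $R=\Omega$,
since a sample computes its domain. In the second, one direction is
Theorem~\ref{th:easy}. For the other, a set computable from all these samples
is low for randomness by Theorem~\ref{th:maximal}, and (F4) applies.
\end{proof}

\begin{remark}\rm
If the complexities are not supplied, then the negative answer to Calude's
question can also be obtained by combining two known results, although this
does not seem to have been recorded. Chaitin \cite{Chaitin} showed that, for
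some constant $c$, at least $2^{n-c}$ strings of each length $n$ are maximal.
So the maximal strings have positive lower density. Harrison-Trainor, Liu and
Lutz \cite[Theorem 1.1]{HLL} showed that for every nonrecursive $A$, every set
of positive lower density has an infinite subset which does not compute $A$.
Hence only the recursive sets are computable from all infinite sets of maximal
strings. By Theorem~\ref{th:easy}, this kind of cone avoidance is false for
samples.
\end{remark}

\section{Hitting sets of Solovay functions}

\noindent
A \emph{Solovay function} is a recursive function $f$ such that
$H(n)\le f(n)+O(1)$ for all $n$ and $f(n)\le H(n)+O(1)$ for infinitely many
$n$. Bienvenu and Downey \cite{BD} showed that $\sum_n2^{-f(n)}$ is then a
random real. The \emph{hitting sets} of $f$ are the co-r.e.\ sets
\[
 \Hit(f,c)=\{n:f(n)\le H(n)+c\}.
\]
As mentioned in the introduction, every infinite $\Delta^0_2$ subset of a
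hitting set computes $\emptyset'$ \cite{BDMN,DLNT}. For arbitrary infinite
subsets one obtains the $K$-trivial sets again. The proof transfers
Theorem~\ref{th:main} to $f$ by the interval argument of Ku\v{c}era and
Slaman \cite{KS1}.

\begin{theorem}
Let $f$ be a Solovay function. For all sufficiently large $c$, the following
statements hold.
\begin{enumerate}
\item[\rm(1)] Every random $R$ is random relative to some infinite subset of
$\Hit(f,c)$.
\item[\rm(2)] A set is $K$-trivial iff it is computable from every infinite
subset of $\Hit(f,c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): Let $\beta_n=\sum_{m<n}2^{-f(m)}$, $\beta=\lim_n\beta_n$ and
$J_n=[\beta_n,\beta_{n+1})$. Let $\sigma_0,\sigma_1,\ldots$ list the set $W$ of
Theorem~\ref{th:main} in increasing order. For each $d$, define closed
intervals $L^d_k$ of length $2^{-|\sigma_k|-d}$ by recursion on $k$. The left
endpoint of $L^d_0$ is $0$. For $k>0$, the left endpoint of $L^d_k$ is the
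larger of $\beta_k$ and the right endpoint of $L^d_{k-1}$.

For fixed $d$, these intervals have total length at most $2^{-d-1}$. Replacing
each by the concentric open interval of twice the length gives a Martin-L\"of
test. As $\beta$ is random, one can fix $d$ such that no $L^d_k$ contains
$\beta$. By induction on $k$, all $L^d_k$ lie to the left of $\beta$.
Therefore the sets
\[
 Q_k=\{n:J_n\cap L^d_k\ne\emptyset\}
\]
are finite, with canonical indices recursive in $k$. Furthermore,
$\min Q_k\ge k$, and the $J_n$ with $n\in Q_k$ cover $L^d_k$.

The sets $N_c=\{\sigma_k:Q_k\cap\Hit(f,c)=\emptyset\}$ are r.e.\ uniformly in
$c\ge1$. The intervals $J_n$ with $n\notin\Hit(f,c)$ have total length at most
$\sum_n2^{-H(n)-c}\le2^{-c}$, and the $L^d_k$ have disjoint interiors. Hence
\[
 \sum_{\sigma\in N_c}2^{-|\sigma|-d}\le2^{-c}.
\]
By the Kraft--Chaitin theorem, $H(\sigma)\le|\sigma|+d-c+2\log c+O(1)$ for all
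$c$ and all $\sigma\in N_c$, with a constant independent of $c$ and $\sigma$.
So $N_c$ is disjoint from $E$ for all large $c$. Fix such a $c$.

Let $R$ be random. By (F2) and Theorem~\ref{th:main}, $R$ is random relative to
some infinite $B\subseteq E$. Consider the functions $g$ which choose a value
$g(k)\in Q_k\cap\Hit(f,c)$ for each $k$ with $\sigma_k\in B$. They form a
nonempty recursively bounded $\Pi^0_1(B)$ class. By (F3), $R$ is random
relative to $B\oplus g$ for one of them. Since $g(k)\ge k$, the range of $g$ is
infinite and recursive in $B\oplus g$. It is the required subset.

(2): On $\Hit(f,c)$, the function $f$ gives $H$ up to a constant. So by
Proposition~\ref{pr:equiv} and Theorem~\ref{th:easy}, every infinite subset of
$\Hit(f,c)$ computes all $K$-trivial sets. Conversely, a set computable from
all these subsets is low for randomness by (1), and it is $K$-trivial by (F4).
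\end{proof}

\end{document}
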